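\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\tr}[1]{\overline{#1}}
\newcommand{\lin}{\mathit{in}}
\newcommand{\lout}{\mathit{out}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On onion forests and the limits of\\ structure theory for directed immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

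\begin{document}
\maketitle

\begin{abstract}
An \emph{onion forest} arises from an oriented forest in which every vertex is a source or a sink, by multiplying its arcs and attaching an onion star at every vertex. Call a vertex \emph{big} if it has total degree at least $4$, or indegree or outdegree at least~$3$.

We ask for which digraphs $H$ there is a structure theorem for digraphs excluding $H$ as an immersion. We answer this for all strongly connected $H$, and for all $H$ with a big vertex in every strong component, by proving the following dichotomy.
\begin{itemize}[nosep]
\item If $H$ is an immersion of an onion forest, then every large set of pairwise highly arc-connected vertices forces $H$. Hence digraphs excluding $H$ have a tree-like decomposition into parts of bounded size.
\item Otherwise, such sets do not force $H$, and it is $\NP$-hard to distinguish digraphs excluding $H$ from $n$-vertex digraphs containing a subdivided complete digraph of order $n^{1/6}$. Hence, unless $\NP=\coNP$, there is no efficiently verifiable structure theorem for $H$ at all.
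\end{itemize}
We also show that uncrossing opposite flows does not remove the difficulty: arbitrarily many vertices can be pairwise joined by $2k$ arc-disjoint paths, $k$ in each direction, in a digraph that excludes the complete digraph on three vertices.
\end{abstract}

\section{Introduction}\label{sec:intro}

A digraph $D$ contains a digraph $H$ as an \emph{immersion} if the vertices of $H$ can be represented by distinct vertices of $D$, and the arcs of $H$ by pairwise arc-disjoint directed paths between the corresponding vertices. Otherwise we say that $D$ \emph{excludes} $H$. Immersions of undirected graphs are defined in the same way.

For undirected graphs there are structure theorems describing the graphs without a fixed minor~\cite{RS03}, topological minor~\cite{GM15}, or immersion~\cite{DMMS13,Wol15}. Each provides a decomposition, and has a rough converse: the decomposition certifies that some larger complete graph is absent. For immersions the starting point is a lemma of Wollan~\cite[Lemma~1]{Wol15}, by which $t+1$ vertices that are pairwise joined by $t^2$ edge-disjoint paths force an immersion of $K_t$. DeVos, McDonald, Mohar, and Scheide~\cite{DMMS13} showed that Eulerian digraphs behave similarly.

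Bo\.zyk, Defrain, Okrasa, and Pilipczuk~\cite{BDOP22} proposed to develop a structure theory for general digraphs excluding a fixed immersion. They proved a directed version of Wollan's lemma in which the complete graph is replaced by a much poorer digraph, the \emph{onion star}. Recently, Bria\'nski, Hatzel, Okrasa, and Pilipczuk~\cite{BHOP26} used this result to describe the digraphs excluding a cylindrical wall, obtaining an immersion counterpart of the Directed Grid Theorem~\cite{KK15}. On the way they proved the Potato Theorem, which decomposes every digraph into highly arc-connected sets.

These results concern excluded digraphs with at most one vertex of degree above three. In this paper we study how much further the theory can go. It extends to a family of digraphs with many vertices of large degree, but a structure theorem for all excluded digraphs does not exist unless $\NP=\coNP$.

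\paragraph*{Our contribution.}
An \emph{onion} has two vertices, the \emph{source} and the \emph{sink}, two arcs from the source to the sink, and one arc back. The \emph{$t$-onion star}~\cite{BDOP22} consists of $2t$ onions sharing one vertex, the \emph{center}, which is the source of $t$ of them and the sink of the other $t$.

An \emph{antidirected forest} is an orientation of a simple forest in which each vertex has indegree $0$ or outdegree $0$. For such a forest $F$, let $F^t$ be obtained by replacing each arc with $t$ parallel arcs. The \emph{$t$-onion forest over $F$} is obtained from $F^t$ by making each vertex the center of its own $t$-onion star.

Following~\cite{BHM15}, a vertex is \emph{small} if its indegree and outdegree are at most $2$ and their sum is at most $3$; otherwise it is \emph{big}. The \emph{condensation} of a digraph is the simple digraph obtained by contracting its strong components. We call a digraph \emph{forest-like} if each strong component has at most one big vertex and the condensation is an antidirected forest.

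\begin{observation}\label{obs:universal}
Every forest-like digraph $H$ is an immersion of an onion forest.
\end{observation}

Indeed, take the $t$-onion forest over the condensation of $H$, where $t=|V(H)|+|A(H)|$. Place the big vertex of each strong component, if there is one, at the center of the corresponding star, and each small vertex at a private leaf of that star with suitable degrees. Route all arcs through the centers.

Let $\mu(x,y)$ denote the largest number of arc-disjoint paths from $x$ to $y$. A vertex set $X$ is \emph{$k$-connected} if $\mu(x,y)\geq k$ for all distinct $x,y\in X$.

The decompositions we obtain are those of~\cite{BHOP26}. A \emph{tree-partition} of $D$ is a partition of $V(D)$ into possibly empty \emph{bags} indexed by the nodes of a tree. Each edge of the tree splits $V(D)$ in two, and its \emph{porosity} is the least number of arcs meeting all directed cycles that visit both sides. We say that the tree-partition has \emph{width} at most $k$ if all bag sizes and all porosities are at most $k$.

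For negative results we want to allow any other kind of decomposition as well. We say that $H$ \emph{admits a rough structure theorem} if there are a class $\cC$ of digraphs and an integer $s$ such that
\begin{itemize}[nosep]
\item every digraph excluding $H$ belongs to $\cC$;
\item every digraph in $\cC$ excludes the complete digraph on $s$ vertices; and
\item membership in $\cC$ is in $\NP$.
\end{itemize}
Here a complete digraph has an arc in each direction between any two vertices. One should think of $\cC$ as the class of digraphs that have a decomposition of some kind. The last condition only asks that a given decomposition has polynomial size and can be checked in polynomial time.

Our main result is the following dichotomy.

\begin{theorem}\label{thm:main}
Let $H$ be a digraph that is strongly connected, or has a big vertex in every strong component. Then the following are equivalent:
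\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $H$ is forest-like;
\item $H$ is an immersion of an onion forest;
\item for some $k$, every digraph with a $k$-connected set of size $k$ contains $H$ as an immersion;
\item for some $k$, every digraph excluding $H$ has a tree-partition of width at most $k$.
\end{enumerate}
If these conditions hold, then $H$ admits a rough structure theorem. If they fail, then $H$ admits no rough structure theorem unless $\NP=\coNP$.
\end{theorem}

In particular, Theorem~\ref{thm:main} applies to every $H$ in which all vertices have total degree at least~$4$. For strongly connected $H$, it shows that the onion stars of~\cite{BDOP22} already contain everything that a highly connected set can force.

The two directions of Theorem~\ref{thm:main} hold in greater generality. The positive one is as follows. The main theorem of~\cite{BDOP22} corresponds to the case when $F$ has one vertex, and our proof does not rely on it.

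\begin{theorem}\label{thm:forest}
For every antidirected forest $F$ and every $t\in\N$ there is $k\in\N$ such that each digraph with a $k$-connected set of size $k$ contains the $t$-onion forest over $F$ as an immersion.
\end{theorem}

For the negative direction, call a digraph $H$ \emph{wild} if at least one of the following holds:
\begin{enumerate}[label=(W\arabic*),nosep,leftmargin=3.5em]
\item some walk in $H$ visits big vertices $u,v,w$ in this order, where $u\neq v$ and $v\neq w$ (possibly $u=w$);
\item every strong component of $H$ has a big vertex, and $H$ is not forest-like.
\end{enumerate}
For example, the complete digraph on three vertices, the transitive tournament on five vertices, and the antidirected $4$-cycle with doubled arcs are wild.

\begin{theorem}\label{thm:wild}
Let $H$ be a wild digraph. For every $k\in\N$, some digraph with a $k$-connected set of size $k$ excludes $H$. Moreover, given an $n$-vertex digraph $D$, it is $\NP$-hard to distinguish between the following cases:
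\begin{itemize}[nosep]
\item $D$ contains a subdivision of a complete digraph on at least $n^{1/6}$ vertices;
\item $D$ excludes $H$.
\end{itemize}
\end{theorem}

Since the first case provides a subdivision, Theorem~\ref{thm:wild} also rules out, in the same sense, a directed version of the structure theorem of Grohe and Marx~\cite{GM15} for topological minors.

The construction builds on three known ideas. The first is the example in~\cite[Figure~2]{BDOP22} of two opposite flows that are forced to cross. The second is to place copies of a two-paths instance at the crossings of a grid, as done by Guruswami, Khanna, Rajaraman, Shepherd, and Yannakakis~\cite{GKRSY03}. The third is to use big vertices to fix the position of a model, as in the hardness proofs of Bang-Jensen, Havet, and Maia~\cite{BHM15}.

In~\cite{BDOP22}, crossing opposite flows were identified as the obstacle to a directed version of Wollan's lemma. One may therefore hope to recover the lemma by assuming that the flows between any two vertices of the set can be uncrossed. Our last result shows that this fails too.

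\begin{theorem}\label{thm:round}
For all $n\geq 3$ and $k\geq 1$ there is a digraph $D$ with a set $X$ of $n$ vertices such that:
\begin{itemize}[nosep]
\item for all distinct $x,y\in X$ there are $2k$ pairwise arc-disjoint paths, $k$ from $x$ to $y$ and $k$ from $y$ to $x$;
\item no closed trail visits three vertices of $X$, and all vertices outside $X$ are small.
\end{itemize}
In particular, $D$ excludes the complete digraph on three vertices.
\end{theorem}

We do not classify all digraphs $H$. The cases we leave open have no wild immersion, are not immersions of onion forests, and have several strong components, one of which consists of small vertices only.

\section{Preliminaries}\label{sec:prelim}

We write $\N$ for the positive integers and $[n]$ for $\{1,\ldots,n\}$.

\paragraph{Digraphs and cuts.}
Digraphs are finite and loopless, and may have parallel arcs. All walks are directed. A \emph{trail} repeats no arc, and a \emph{path} repeats no vertex. Concatenation of walks is written as juxtaposition. We use three consequences of Menger's theorem.
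\begin{enumerate}[label=(M\arabic*),leftmargin=3.5em]
\item For distinct $x,y,z$ we have $\mu(x,z)\geq\min\{\mu(x,y),\mu(y,z)\}$.
\item Suppose $x\neq y$ and we are given $ck$ walks from $x$ to $y$ such that each arc lies on at most $c$ of them. Then their union contains $k$ arc-disjoint $(x,y)$-paths.
\item Let $A,B$ be disjoint vertex sets and let $\alpha,\beta\in\N$ satisfy $\alpha|A|=\beta|B|=N$. If $\mu(a,b)\geq N$ for all $a\in A$ and $b\in B$, then there are $N$ arc-disjoint paths of which $\alpha$ start at each vertex of $A$ and $\beta$ end at each vertex of $B$.
\end{enumerate}
For (M3), add a source with $\alpha$ arcs to each vertex of $A$ and a sink with $\beta$ arcs from each vertex of $B$. A cut between them contains all arcs at the source, or contains all arcs at the sink, or separates some $a\in A$ from some $b\in B$. In each case it has at least $N$ arcs.

The next result is used only to pass from (iii) to (iv) in Theorem~\ref{thm:main}.

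\begin{theorem}[Potato Theorem, {\cite[Theorem~1.3]{BHOP26}}]\label{thm:potato}
There is a function $f\colon\N\to\N$ such that for every $k$, every digraph $D$ has a tree-partition in which all porosities are at most $f(k)$ and all bags are $k$-connected in $D$.
\end{theorem}

\paragraph{Immersions.}
A \emph{model} of $H$ in $D$ is a choice of vertices and paths witnessing that $H$ is an immersion of $D$. The chosen vertices are its \emph{branch vertices}. As in~\cite{BDOP22,BHOP26}, the paths may pass through branch vertices. The immersion relation is transitive, and a model maps big vertices to big vertices.

\paragraph{Stable matchings.}
All our rerouting is done with the following lemma. It is a variant of the well-known derivation of Pym's linkage theorem~\cite{Pym69} from the stable marriage theorem. Note that the walks in $\cQ$ may overlap, or even coincide.

\begin{lemma}\label{lem:stable}
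Let $\cP$ be a finite family of paths and $\cQ$ a finite family of walks, and let some pairs in $\cP\times\cQ$ be declared \emph{admissible}. Then one can choose a matching consisting of admissible pairs, and for each matched pair $(P,Q)$ an arc $e$ and decompositions
\[
P=\tr{P}\,e\,P^*,\qquad Q=Q^*\,e\,\tr{Q},
\]
so that the following holds. If we put $\tr{P}=P$ and $\tr{Q}=Q$ for all unmatched $P$ and $Q$, then $\tr{P}$ and $\tr{Q}$ are arc-disjoint for every admissible pair $(P,Q)$.
\end{lemma}

\begin{proof}
Form a bipartite multigraph with classes $\cP$ and $\cQ$. For each admissible pair $(P,Q)$, add one edge for each occurrence on $Q$ of an arc of $P$. Let $P$ prefer edges that occur earlier on $P$, and let $Q$ prefer edges that occur later on $Q$, with ties broken arbitrarily. By the theorem of Gale and Shapley~\cite{GS62}, whose proof applies to bipartite multigraphs, there is a stable matching. Its edges define the decompositions. For an admissible pair $(P,Q)$, a common arc of $\tr{P}$ and $\tr{Q}$ would give an edge that both $P$ and $Q$ strictly prefer to their current situation, contradicting stability.
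\end{proof}

In this setting, the \emph{route} of $P$ is the walk $\tr{P}\,e\,\tr{Q}$ if $P$ is matched to $Q$, and is $P$ itself if $P$ is unmatched. We call $e$ the \emph{meeting arc} of $P$ and $Q$.

\section{Forest Planting Lemma}\label{sec:forest}

A \emph{$k$-chain} of length $n$ is a sequence $(x_0,\ldots,x_n)$ of distinct vertices with $\mu(x_{i-1},x_i)\geq k$ for all $i\in[n]$. By (M1), every subsequence of a $k$-chain is a $k$-chain. The paths witnessing different links of a chain may overlap arbitrarily. Nevertheless, long chains force all antidirected trees with large multiplicities.

\begin{lemma}[Forest Planting Lemma]\label{lem:plant}
Let $T$ be an antidirected tree, let $r$ be a vertex of degree one in $T$, and let $k\in\N$. For all sufficiently large $n$, every digraph with an $n$-chain $(x_0,\ldots,x_n)$ has a model of $T^k$ whose branch vertices belong to the chain. Moreover, $r$ can be mapped to $x_0$ if $r$ has indegree $0$, and to $x_n$ if $r$ has outdegree $0$.
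\end{lemma}

We shall not try to remove the overlaps inside a chain, which by Theorem~\ref{thm:wild} is impossible in general. Instead we find many chains that have a common end and do not overlap each other, and then we recurse into each of them.

A \emph{cable} of \emph{length} $\ell$ and \emph{thickness} $k$ consists of distinct vertices $v_0,\ldots,v_\ell$, called \emph{stops}, and $k$ walks $W^s_1W^s_2\cdots W^s_\ell$ for $s\in[k]$, called \emph{threads}. We require that for each $i\in[\ell]$, the walks $W^1_i,\ldots,W^k_i$ are arc-disjoint $(v_{i-1},v_i)$-paths. Thus each arc lies on at most $\ell$ threads, and the stops form a $k'$-chain in the union of any $k'$ threads.

\begin{lemma}\label{lem:fan}
Let $m,\ell,k\in\N$. For all sufficiently large $n$, every digraph with an $n$-chain $(x_0,\ldots,x_n)$ contains $m$ pairwise arc-disjoint cables of length $\ell$ and thickness $k$ such that all of them start at $x_0$, all their stops belong to the chain, and no two of them share a stop other than $x_0$.
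\end{lemma}

\begin{proof}
We use induction on $\ell$. For $\ell=1$, apply (M3) to $\{x_0\}$ and $\{x_1,\ldots,x_m\}$. Suppose the statement holds for $\ell$, and put
\[
M=22m,\qquad \kappa=2M^2(\ell+1)k.
\]
Let $n'$ be sufficiently large for the parameters $(M,\ell,4\kappa)$, and let $n\geq n'+M\kappa$. From the chain $(x_0,\ldots,x_{n'})$ we obtain cables $C_1,\ldots,C_M$ of length $\ell$ and thickness $4\kappa$. For $j\in[M]$, let $c_j$ be the last stop of $C_j$ and let $z_j=x_{n'+j}$. By (M3), there is a family $\cP$ of $M\kappa$ arc-disjoint paths, with $\kappa$ starting at each $c_j$ and $\kappa$ ending at each $z_j$.

Apply Lemma~\ref{lem:stable} to $\cP$ and the family of all threads. A path starting at $c_j$ and a thread of $C_i$ form an admissible pair exactly when $i\neq j$. Thus a route starting at $c_j$ ends at some $z_i$ if its path is unmatched, and at $c_i\neq c_j$ if its path is matched to a thread of $C_i$. At most $4\kappa$ routes end at any one vertex.

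Call $j\in[M]$ \emph{good} if $C_j$ has at least $2\kappa$ unmatched threads. At most $M\kappa$ threads are matched, so at least $M/2=11m$ indices are good.

\begin{claim}\label{cl:pairs}
There are a set $I$ of $m$ good indices and vertices $v_j$ for $j\in I$, such that the $2m$ vertices $c_j,v_j$ are distinct, and for each $j\in I$ at least $(\ell+1)k$ routes lead from $c_j$ to $v_j$.
\end{claim}

\begin{proof}[Proof of claim]
We choose the pairs $(c_j,v_j)$ greedily. Suppose fewer than $m$ pairs have been chosen, and let $U$ be the set of their vertices, so $|U|<2m$. At least $9m\kappa$ routes start at vertices $c_j\notin U$ with $j$ good, and at most $8m\kappa$ routes end in $U$. So at least $\kappa$ of the former routes end outside $U$. They have at most $2M^2$ possible pairs of ends. Hence $\kappa/(2M^2)=(\ell+1)k$ of them have the same ends, and these ends form the next pair.
\end{proof}

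Fix $j\in I$. Each arc lies on at most one path of $\cP$ and at most $\ell$ threads, and therefore on at most $\ell+1$ routes. By (M2), the union of the routes from $c_j$ to $v_j$ contains $k$ arc-disjoint $(c_j,v_j)$-paths. Appending them to $k$ unmatched threads of $C_j$ gives a cable $C'_j$ of length $\ell+1$. By Claim~\ref{cl:pairs}, the cables $C'_j$ for $j\in I$ share no stop other than $x_0$.

It remains to check that they are arc-disjoint. Put $I_j=\{j,i\}$ if $v_j=c_i$ for some $i$, and $I_j=\{j\}$ otherwise. These sets are pairwise disjoint. The arcs of $C'_j$ come from paths $\tr{P}$ starting at $c_j$, and from cables $C_i$ with $i\in I_j$. Distinct paths of $\cP$ are arc-disjoint, and so are distinct cables $C_i$. So for $j'\in I\setminus\{j\}$, we only need to compare a path $\tr{P}$ starting at $c_j$ with the parts of threads used by $C'_{j'}$. Every arc in such a part is of one of two kinds:
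\begin{itemize}[nosep]
\item it lies on $\tr{Q}$, for a matched or unmatched thread $Q$ of a cable other than $C_j$; or
\item it is a meeting arc lying on a path of $\cP$ that starts at $c_{j'}$.
\end{itemize}
The path $\tr{P}$ avoids arcs of the first kind by Lemma~\ref{lem:stable}, and arcs of the second kind because the paths of $\cP$ are arc-disjoint.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plant}]
We use induction on $|V(T)|$. The statement is clear if $T$ is a single arc. By reversing $T$, the digraph, and the chain, we may assume that $r$ has indegree $0$. Its neighbor $c$ then has outdegree $0$. Let $T_1,\ldots,T_d$ be the subtrees obtained by adding $c$ back to each component of $T-c$ other than $\{r\}$. Each $T_i$ is smaller than $T$, and $c$ has degree one in it. Let $\ell$ be sufficiently large for all the triples $(T_i,c,k)$, and put $\kappa=(d+2)(\ell+1)k$.

Let $n\geq\kappa$ be large enough to apply Lemma~\ref{lem:fan}, with parameters $(d+1,\ell,\ell+\kappa)$, to the chain $(x_n,\ldots,x_1)$ in the reversed digraph. In the original digraph we obtain arc-disjoint cables $C_1,\ldots,C_{d+1}$ of length $\ell$ and thickness $\ell+\kappa$. They end at $x_n$, share no other stop, and do not have $x_0$ as a stop.

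Take $\kappa$ arc-disjoint $(x_0,x_n)$-paths, and apply Lemma~\ref{lem:stable} to them and all threads, with all pairs admissible. By the pigeonhole principle, there are $(\ell+1)k$ paths that are either all unmatched or all matched into the same cable, say $C_{d+1}$. Their routes lead from $x_0$ to $x_n$ and avoid all unmatched threads of $C_1,\ldots,C_d$. Each arc lies on at most $\ell+1$ of these routes, so by (M2) their union contains $k$ arc-disjoint $(x_0,x_n)$-paths. These represent the $k$ arcs from $r$ to $c$.

For $i\in[d]$, the cable $C_i$ has at least $\ell$ unmatched threads. In their union, the stops of $C_i$ form an $\ell$-chain of length $\ell$. By induction, this union contains a model of $T_i^k$ in which $c$ is mapped to $x_n$ and all branch vertices are stops of $C_i$. These $d$ models and the $k$ paths above form the required model of $T^k$.
\end{proof}

To attach onion stars to the forest we need two more lemmas. The first supplies many onions. It plays the role of the Onion Harvesting Lemma of~\cite{BDOP22}.

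\begin{lemma}\label{lem:onions}
Let $S$ be a set of vertices, let $y\in S$ and $z\notin S$, and suppose that $\mu(y,z)$ and $\mu(z,y)$ are at least $3N(|S|+2)$. Then there are $N$ arc-disjoint models of onions, each with source $y$ and sink outside $S$. The same holds with source and sink exchanged.
\end{lemma}

\begin{proof}
By reversing all arcs, it suffices to prove the first statement. Let $\cQ$ be a family of $3N$ arc-disjoint $(z,y)$-paths. At most $3N|S|$ of their arcs have tails in $S$, so there is a family $\cP$ of $6N$ arc-disjoint $(y,z)$-paths avoiding these arcs. Apply Lemma~\ref{lem:stable} to $\cP$ and two copies of each path of $\cQ$, with all pairs admissible. Call $Q\in\cQ$ \emph{full} if both its copies are matched.

\textbf{Case 1.} Fewer than $N$ paths are full. Then at least $2N$ paths of $\cQ$ have an unmatched copy. Both sides of the matching have $6N$ members, so at least $2N$ paths of $\cP$ are unmatched. They are arc-disjoint from all paths of $\cQ$ that are not full. This gives $N$ onions with sink $z$.

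\textbf{Case 2.} At least $N$ paths are full. Consider a full path $Q$, whose copies are matched to $P_1$ and $P_2$ with meeting arcs $e_1$ and $e_2$. These arcs are distinct, say $e_1$ precedes $e_2$ on $Q$. Let $Q^\circ$ be the final part of $Q$ beginning with $e_1$. For every $P\in\cP$, the path $\tr{P}$ avoids $Q^\circ$: it avoids the arcs after $e_1$ by Lemma~\ref{lem:stable}, and it avoids $e_1$ because this arc lies on $P_1$ after $\tr{P_1}$.

Let $v$ be the tail of $e_2$. By the choice of $\cP$ we have $v\notin S$. Consider the walk formed by $\tr{P_1}$ followed by $Q^\circ$ up to $v$, the path $\tr{P_2}$, and the part of $Q^\circ$ from $v$ to $y$. They are arc-disjoint, so they contain a model of an onion with source $y$ and sink $v$. The models obtained from different full paths are arc-disjoint by the previous paragraph.
\end{proof}

The second lemma says that among many onions, one can be put aside without destroying connectivity.

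\begin{lemma}\label{lem:reserve}
Let $X$ be a $k$-connected set in $D$, and let $O_1,\ldots,O_N$ be arc-disjoint strongly connected subdigraphs of $D$ with a common vertex $y$. If $N>2k|X|^2$, then $X$ is $k$-connected in $D-A(O_i)$ for some $i\in[N]$.
\end{lemma}

\begin{proof}
For $I\subseteq[N]$, let $D_I$ be obtained from $D$ by deleting the arcs of all $O_i$ with $i\notin I$. Suppose that $\mu(x,x')<k$ in $D_I$ for some distinct $x,x'\in X$. We show that adding at most two indices to $I$ increases this value.

Take a maximum family of arc-disjoint $(x,x')$-paths in $D_I$. It is not maximum in $D$, so it has an augmenting path $R$ in $D$, and $R$ must use a deleted arc. Suppose the first deleted arc on $R$ belongs to $O_i$ and the last one to $O_j$. Replace the part of $R$ from the tail of the former to the head of the latter by a walk through $y$ in $O_i\cup O_j$. The family uses no arc of $O_i\cup O_j$, so the resulting walk contains an augmenting path in $D_{I\cup\{i,j\}}$.

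Starting from $I=\emptyset$, after at most $k|X|^2$ such steps the set $X$ is $k$-connected in $D_I$. Then $|I|<N$, and any $i\notin I$ is as required.
\end{proof}

\section{Comb Lemma}\label{sec:comb}

In this section we construct the digraphs used in Theorem~\ref{thm:wild}.

\paragraph{Junctions and boxes.}
A \emph{junction} is a digraph $J$ with four dangling arcs: the \emph{west} and \emph{north} arcs enter $J$, and the \emph{east} and \emph{south} arcs leave it. We require that all vertices are small, counting the dangling arcs, and that some path leads from the west arc to the south arc. The junction is \emph{open} if it has two arc-disjoint paths, one from west to east and one from north to south. Otherwise it is \emph{closed}. The \emph{plain junction} consists of one arc $uv$, with the west and north arcs entering $u$ and the east and south arcs leaving $v$. It is closed.

A \emph{box} over $J$ with $p$ inputs and $q$ outputs consists of copies $J_{i,j}$ of $J$, for $i\in[p]$ and $j\in[q]$; see Figure~\ref{fig:box}. The east arc of $J_{i,j}$ is identified with the west arc of $J_{i,j+1}$, and the south arc of $J_{i,j}$ with the north arc of $J_{i-1,j}$. The \emph{$i$th input} is the west arc of $J_{i,1}$, and the \emph{$j$th output} is the south arc of $J_{1,j}$. The remaining dangling arcs are deleted.

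A \emph{passage} is a trail through the box from an input to an output. A partial matching between inputs and outputs is \emph{routable} if its pairs can be joined by arc-disjoint passages. It is \emph{increasing} if $i<i'$ implies $j<j'$ for any two of its pairs $(i,j)$ and $(i',j')$.

Boxes are joined by lanes. A \emph{lane} from a list of $k$ outputs to a list of $k$ inputs is obtained by identifying the $r$th of these outputs with the $r$th of these inputs, for each $r\in[k]$. A lane may also start or end at a single vertex, which is then the common tail or head of its arcs.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.75,>=stealth]
\foreach \i in {1,...,4}{
  \draw[gray] (0,\i) node[left,black]{\small$\i$} -- (4,\i);
  \draw[gray,->] (0,\i) -- (.6,\i);
  \draw[gray,->] (\i,4) -- (\i,0) node[below,black]{\small$\i$};
}
\draw[very thick,blue,->] (0,1)--(2,1)--(2,0);
\draw[very thick,red,->] (0,3)--(4,3)--(4,0);
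\foreach \i in {1,...,4}{\foreach \j in {1,...,4}{
  \filldraw[fill=white] (\i,\j) circle (4pt);}}
\foreach \r in {1.5,2}{
  \draw[->] (8.5+\r,2) arc (0:180:\r);
  \draw (8.5-\r,2) arc (180:360:\r);
  \draw[->] (13.5-\r,2) arc (180:0:\r);
  \draw (13.5+\r,2) arc (0:-180:\r);
}
\draw[dashed] (8.5,2)--(13.5,2);
\filldraw (8.5,2) circle (4pt);
\filldraw[fill=white] (13.5,2) circle (4pt);
\filldraw[fill=gray!20] (9.6,1.4) rectangle (12.4,2.6);
\node at (11,2) {$B_e$};
\end{tikzpicture}
\caption{Left: a box with two passages; each circle is a junction. Right: the box of an edge $e$ and the lanes around the ends of $e$, for $k=2$. The other boxes on these lanes are not shown.}
\label{fig:box}
\end{figure}

\paragraph{Combs.}
Let $t\geq2$ and $k,h\in\N$. Draw a tree $T$ consisting of a horizontal path $s_1\ldots s_t$, the \emph{spine}, and for each $i\in[t]$ a path of $h$ edges going vertically upwards from $s_i$, the \emph{$i$th tooth}. Color the nodes of $T$ properly with black and white. The \emph{comb} $C(J,t,k,h)$ is built as follows.
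\begin{itemize}
\item For each edge $e$ of $T$, take a box $B_e$ over $J$ with $2k$ inputs and $2k$ outputs. The first $k$ inputs and the first $k$ outputs \emph{belong} to the black end of $e$, and the others to the white end.
\item Let $u$ be a non-leaf node, with incident edges $e_1,\ldots,e_d$ listed counterclockwise if $u$ is black and clockwise if $u$ is white. For each $i$ modulo $d$, add a lane from the outputs of $B_{e_i}$ belonging to $u$ to the inputs of $B_{e_{i+1}}$ belonging to $u$.
\item For the leaf of the $i$th tooth, add a vertex $x_i$, called a \emph{terminal}. Add a lane from the outputs belonging to this leaf to $x_i$, and a lane from $x_i$ to the inputs belonging to this leaf.
\end{itemize}
All vertices other than terminals are small.

If the boxes are regarded as solid rectangles, then the comb has a plane drawing following that of $T$. The rectangle $B_e$ lies on $e$. Its inputs are on one side of $e$ and its outputs on the other, both numbered from the black end to the white end. The lanes of a non-leaf node $u$ follow $k$ concentric curves around $u$, counterclockwise if $u$ is black and clockwise if $u$ is white, as in Figure~\ref{fig:box}.

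\begin{lemma}[Comb Lemma]\label{lem:comb}
Let $D=C(J,t,k,h)$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $J$ is closed, then $D$ excludes every wild digraph with fewer than $h$ vertices.
\item If $J$ is plain, then the set of terminals is $k$-connected.
\item If $J$ is open and $k\geq t^2$, then $D$ contains a subdivision of the complete digraph on $t$ vertices.
\end{enumerate}
\end{lemma}

We first describe the behavior of a single box.

\begin{lemma}\label{lem:box}
In a box over $J$ the following hold.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $J$ is closed, then every routable matching is increasing.
\item If $J$ is plain, then every increasing matching is routable.
\item If $J$ is open, then every matching is routable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), suppose there are arc-disjoint passages for $(i,j)$ and $(i',j')$, where $i<i'$ and $j>j'$. Represent each $J_{a,b}$ by a small disc around the point $(b,a)$. Arcs between junctions lead east or south, so each passage visits each junction at most once. If both passages visit a junction, then they use all four of its dangling arcs. Since $J$ is closed, one of them goes from west to south and the other from north to east. Hence the passages can be drawn as disjoint curves in the nonnegative quadrant, one from $(0,i)$ to $(j,0)$ and the other from $(0,i')$ to $(j',0)$. Their ends alternate along the boundary, a contradiction.

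For (b) and (c), route each pair $(i,j)$ east along row $i$ up to $J_{i,j}$, and then south along column $j$. For an increasing matching, no junction is used twice, which proves (b). For an arbitrary matching, a junction where one passage turns is used by no other passage. Every other junction is traversed at most once from west to east and at most once from north to south, which proves (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comb}]
We begin with (b) and (c). Contract each box to a vertex and replace each lane by one arc. The resulting digraph is strongly connected, since every node of $T$ gives a directed cycle through its boxes, and through its terminal if it is a leaf. For each ordered pair of distinct terminals, fix a path between them in this digraph. It passes through no other terminal, because a terminal is adjacent to only one box.

For (b), use all $k$ arcs of each lane on such a path, and join them inside the boxes by Lemma~\ref{lem:box}(b). For (c), give each ordered pair of terminals its own number $r\in[k]$, and let it use the $r$th arc of each lane on its path. By Lemma~\ref{lem:box}(c), these arcs extend to arc-disjoint paths for all pairs simultaneously. The internal vertices of these paths are small, so none of them lies on two paths. Thus we obtain a subdivision.

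We turn to (a). Suppose that $D$ has a model of a wild digraph $H$ with $|V(H)|<h$. Removing a box $B_e$ splits $D$ into two sides, corresponding to the ends of $e$. A passage \emph{crosses} $B_e$ if its input and its output belong to different ends of $e$. By Lemma~\ref{lem:box}(a), two arc-disjoint passages cannot cross $B_e$ in opposite directions. Hence:
\begin{equation}\label{eq:valve}
\parbox{.8\textwidth}{if a box contains no branch vertex, then all crossings of this box by paths of the model have the same direction.}
\end{equation}

Each tooth has $h$ boxes, so on the $i$th tooth we can choose a box $B_i$ containing no branch vertex. Let $U_i$ be the set of vertices of $H$ mapped above $B_i$, that is, to the side containing $x_i$. The sets $U_i$ are disjoint. Big vertices are mapped to terminals, so each big vertex of $H$ lies in some $U_i$, and each $U_i$ has at most one big vertex. By~\eqref{eq:valve}, either no arc of $H$ enters $U_i$ or no arc of $H$ leaves $U_i$.

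This already contradicts (W1), as a walk through $u,v,w$ would both enter and leave the set $U_i$ containing $v$. So $H$ satisfies (W2). Each $U_i$ is a union of strong components, and each strong component has a big vertex. Therefore the strong components of $H$ are exactly the nonempty sets $U_i$, and each has exactly one big vertex. Let $F$ be the condensation of $H$, with $U_i$ represented by the number $i$. Every vertex of $F$ has indegree $0$ or outdegree $0$. Since $H$ is not forest-like, the underlying graph of $F$ contains a cycle.

\begin{claim}\label{cl:noncrossing}
There are no $a<b<c<d$ such that both $ac$ and $bd$ are edges of the underlying graph of $F$.
\end{claim}

\begin{proof}[Proof of claim]
In the plane drawing of $D$, erase everything above $B_i$ on the $i$th tooth, for each $i$. The inputs and outputs of $B_i$ belonging to the upper end of its edge now dangle. Extend them upwards, without crossings, to a horizontal line $L$ above the drawing. They reach $L$ in disjoint intervals $L_1,\ldots,L_t$, ordered from left to right.

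Consider a path of the model representing an arc from $U_i$ to $U_j$, where $i\neq j$. By~\eqref{eq:valve}, it crosses each of $B_1,\ldots,B_t$ at most once. So it crosses $B_i$ downwards, then crosses $B_j$ upwards, and crosses none of the other chosen boxes. Its part from the first to the second of these crossings, inclusive, lies in what remains of the drawing. Replace each passage in this part by a straight segment in the corresponding rectangle. We obtain a curve below $L$ joining $L_i$ to $L_j$.

By Lemma~\ref{lem:box}(a), the segments in any one rectangle are disjoint. Thus different paths of the model give disjoint curves. But a curve joining $L_a$ to $L_c$ and a curve joining $L_b$ to $L_d$ in the same half-plane must meet.
\end{proof}

Let $i_1<\ldots<i_r$ be the vertices of a cycle in the underlying graph of $F$, where $r\geq3$. The edges of this cycle must be $i_1i_2,\ldots,i_{r-1}i_r$ and $i_1i_r$. Indeed, any other edge would have vertices of the cycle both between its ends and outside them. The path formed by these remaining vertices would then contain an edge contradicting Claim~\ref{cl:noncrossing}.

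All branch vertices lie above the boxes $B_i$, so~\eqref{eq:valve} applies to every box of the spine. A path representing an arc between $U_{i_1}$ and $U_{i_r}$ crosses all spine boxes between $s_{i_1}$ and $s_{i_r}$. Consequently, the edges $i_1i_2$ and $i_2i_3$ are both oriented from left to right, or both from right to left, according to the orientation of $i_1i_r$. Then $i_2$ has positive indegree and positive outdegree in $F$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first derive Theorems~\ref{thm:forest} and~\ref{thm:wild} from the two preceding sections.

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Add to $F$ a new vertex, with an arc to one vertex of outdegree $0$ in each component of $F$. This gives an antidirected tree $T$ containing $F$. Let $n$ be sufficiently large for Lemma~\ref{lem:plant} to provide $T^t$. Put $p=2t(n+1)$ and $q=n+1+p$, and define
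\[
k_p=n,\qquad k_{i-1}=3(2k_iq^2+1)(q+2)\quad\text{for } i=p,\ldots,1.
\]
We show that $k=k_0$ works. As $k_0\geq q$, we may take a $k_0$-connected set $X$ of size $q$. Fix $X_0\subseteq X$ of size $n+1$.

We find $p$ onion models one by one, $t$ with source $y$ and $t$ with sink $y$ for each $y\in X_0$, and we delete the arcs of each model once it is found. We maintain that $X$ is $k_i$-connected after $i$ steps.

In step $i$, let $S$ consist of $X_0$ and the branch vertices of the previous models. Then $|S|\leq n+i<q$, so there is $z\in X\setminus S$. By Lemma~\ref{lem:onions}, there are $2k_iq^2+1$ arc-disjoint onion models of the desired type at $y$, each with its other branch vertex outside $S$. These models are strongly connected. By Lemma~\ref{lem:reserve}, we can delete the arcs of one of them so that $X$ stays $k_i$-connected.

After $p$ steps we have arc-disjoint models of $t$-onion stars centered at all vertices of $X_0$, and all their branch vertices are distinct. In the remaining digraph, any ordering of $X_0$ is an $n$-chain. Lemma~\ref{lem:plant} gives a model of $T^t$ in it with branch vertices in $X_0$. Together with the stars, it contains a model of the $t$-onion forest over $F$.
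\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
Put $h=|V(H)|+1$. The first statement follows from parts (a) and (b) of Lemma~\ref{lem:comb}, applied to the plain junction and $t=\max\{k,2\}$.

For the second statement we use the following problem, which is $\NP$-complete by a theorem of Fortune, Hopcroft, and Wyllie~\cite{FHW80}: given a digraph $G$ and distinct vertices $a_1,b_1,a_2,b_2$, decide whether $G$ has an $(a_1,b_1)$-path and an $(a_2,b_2)$-path that are vertex-disjoint.

We turn an instance into a junction $J$. Add new vertices $u,v$ and arcs $ua_1$, $b_2v$, and $uv$. Let the west arc enter $u$, the north arc enter $a_2$, the east arc leave $b_1$, and the south arc leave $v$. Then replace each vertex $w$ of $G$ by a directed path, on which each arc entering $w$ gets its own head and each arc leaving $w$ gets its own tail, with all heads preceding all tails.

Now all vertices are small, and the arc $uv$ provides a path from west to south. No path from west to east or from north to south uses $uv$. Moreover, any two paths traversing the replacement of $w$ share the arc from its last head to its first tail. Therefore $J$ is open if and only if the instance has a solution.

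Let $t=5(h+1)|V(J)|$ and $D=C(J,t,t^2,h)$. This digraph can be built in polynomial time. It has fewer than $(h+1)t$ boxes with $4t^4$ junctions each, so
\[
|V(D)|\leq 4(h+1)t^5|V(J)|+t=\tfrac45t^6+t\leq t^6.
\]
By Lemma~\ref{lem:comb}, if the instance has a solution then $D$ contains a subdivision of the complete digraph on $t\geq|V(D)|^{1/6}$ vertices, and otherwise $D$ excludes $H$.
\end{proof}

We can now assemble the dichotomy.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Observation~\ref{obs:universal} shows that (i) implies (ii), Theorem~\ref{thm:forest} that (ii) implies (iii), and Theorem~\ref{thm:potato} that (iii) implies (iv).

Next, observe that a digraph with a tree-partition of width at most $k$ has no $(k+1)$-connected set of size $k+1$. Otherwise, some edge of the tree would separate two vertices $x,y$ of this set. After deleting the at most $k$ arcs witnessing the porosity of this edge, $x$ and $y$ would still lie in one strong component. Some remaining directed cycle would then visit both sides, a contradiction.

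Suppose that (iv) holds, and let $\cC$ be the class of digraphs with a tree-partition of width at most $k$. The branch vertices of a model of the complete digraph on $k+2$ vertices form a $(k+1)$-connected set, so the members of $\cC$ exclude this digraph. Membership in $\cC$ is certified by a tree-partition together with the arc sets witnessing the porosities. The tree can be taken of linear size, by repeatedly deleting leaves with empty bags and suppressing nodes of degree two with empty bags. Thus $H$ admits a rough structure theorem.

Finally, suppose that (i) fails. If $H$ is strongly connected, then it has two big vertices and satisfies (W1). Otherwise it satisfies (W2). So $H$ is wild, and the first statement of Theorem~\ref{thm:wild} together with the observation above shows that (iv) fails. This proves the equivalence.

Suppose, in addition, that $\cC$ and $s$ form a rough structure theorem for $H$. Apply the reduction from the proof of Theorem~\ref{thm:wild}, increasing $t$ to $s$ if necessary. The resulting digraph belongs to $\cC$ if and only if the instance has no solution. So the complement of an $\NP$-complete problem is in $\NP$, which gives $\NP=\coNP$.
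\end{proof}

\section{Proof of Theorem~\ref{thm:round}}\label{sec:round}

We build a device with three ports that can join any two of them in both directions, but cannot join all three. Throughout this section, boxes are over the plain junction and every lane has $2k$ arcs.

A \emph{switch} consists of the eight boxes in the table below, where $p$ ranges over $\{1,2,3\}$. The inputs and outputs of each box are the arcs of the listed lanes, in the listed order.
\[
\begin{array}{c|c|c}
\text{box}&\text{inputs}&\text{outputs}\\\hline
U_p&\lin_p,\ a_p&r_p,\ b_p\\
V_p&r_p,\ c_p&\lout_p,\ d_p\\
S&b_1,\ b_2,\ b_3&a_1,\ a_2,\ a_3\\
S'&d_1,\ d_2,\ d_3&c_3,\ c_2,\ c_1
\end{array}
\]
The lanes $\lin_p$ and $\lout_p$ join the switch to the outside and form its \emph{$p$th port}. Note that the output lanes of $S'$ are in reverse order.

\begin{lemma}\label{lem:two}
For any two ports $p<q$, the switch contains $2k$ arc-disjoint paths, of which $k$ join the first $k$ arcs of $\lin_p$ to the first $k$ arcs of $\lout_q$, and $k$ join the first $k$ arcs of $\lin_q$ to the first $k$ arcs of $\lout_p$.
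\end{lemma}

\begin{proof}
Let $o$ be the third port. Send the two families along the lanes
\[
\lin_p,\ b_p,\ a_o,\ r_o,\ d_o,\ c_q,\ \lout_q
\qquad\text{and}\qquad
\lin_q,\ b_q,\ a_o,\ r_o,\ d_o,\ c_p,\ \lout_p,
\]
keeping the order within each family. In $a_o,r_o,d_o$, the first family uses the first $k$ arcs and the second family uses the last $k$ arcs. In all other lanes we use the first $k$ arcs. Since $b_p$ precedes $b_q$ in $S$, and $c_q$ precedes $c_p$ in $S'$, the matching required in each box is increasing. So Lemma~\ref{lem:box}(b) applies.
\end{proof}

\begin{lemma}\label{lem:three}
Consider a family of arc-disjoint trails through the switch, each starting in a lane $\lin_p$ and ending in a lane $\lout_q$ for some $p,q$. Suppose that for each $p$, the family uses equally many arcs of $\lin_p$ and $\lout_p$. Then there is a port $p$ such that every trail of the family starting in $\lin_p$ ends in $\lout_p$.
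\end{lemma}

\begin{proof}
For a lane $\lambda$, let $|\lambda|$ be the number of its arcs used by the family. Counting at $U_p$ and at $S$ gives
\[
|\lin_p|+|a_p|=|r_p|+|b_p|
\qquad\text{and}\qquad
\sum_p|a_p|=\sum_p|b_p|.
\]
Hence $\sum_p|\lin_p|=\sum_p|r_p|$, so some $p$ satisfies $|\lin_p|\leq|r_p|$. Put $m=|\lin_p|=|\lout_p|$.

By Lemma~\ref{lem:box}(a), in every box the $i$th used input is joined to the $i$th used output. So in $U_p$, the used arcs of $\lin_p$ are joined to the first $m$ used arcs of $r_p$. In $V_p$, these are joined to the first $m$ used outputs, which are exactly the used arcs of $\lout_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Take a tree with $n$ leaves whose other nodes have degree three. Replace each leaf by a vertex, and let $X$ be the set of these vertices. Replace every other node by a switch, with one port for each incident edge. Each edge of the tree becomes a pair of opposite lanes. Between two switches, the outgoing lane of each port is the incoming lane of the other. At a leaf, the two lanes start and end at the corresponding vertex of $X$. In the resulting digraph $D$, all vertices outside $X$ are small.

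For distinct $x,y\in X$, apply Lemma~\ref{lem:two} to each switch on the path of the tree between $x$ and $y$. Concatenating the paths obtained gives $2k$ arc-disjoint paths, $k$ in each direction.

Suppose that a closed trail $W$ visits three vertices of $X$. There is a switch such that these vertices lie behind three different ports. The part of $D$ behind port $p$ is joined to the rest only by $\lin_p$ and $\lout_p$, so $W$ uses equally many arcs of these two lanes. By Lemma~\ref{lem:three}, there is a port $p$ such that whenever $W$ enters the switch through $p$, it next leaves the switch through $p$. Following $W$ from its vertex of $X$ behind this port, we never reach the other two, a contradiction.

Finally, a model of the complete digraph on three vertices would have all its branch vertices in $X$. The paths representing a directed triangle would form a closed trail through them, which we have just excluded.
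\end{proof}

\begin{thebibliography}{GKRSY03}

\bibitem[BDOP22]{BDOP22}
\L.~Bo\.zyk, O.~Defrain, K.~Okrasa, and Mi.~Pilipczuk.
On digraphs without onion star immersions.
arXiv:2211.15477, 2022.

\bibitem[BHM15]{BHM15}
J.~Bang-Jensen, F.~Havet, and A.~K.~Maia.
Finding a subdivision of a digraph.
\emph{Theoret. Comput. Sci.}, 562:283--303, 2015.

\bibitem[BHOP26]{BHOP26}
M.~Bria\'nski, M.~Hatzel, K.~Okrasa, and Mi.~Pilipczuk.
Potatoes and onions.
arXiv:2610.20391, 2026.

\bibitem[DMMS13]{DMMS13}
M.~DeVos, J.~McDonald, B.~Mohar, and D.~Scheide.
A note on forbidding clique immersions.
\emph{Electron. J. Combin.}, 20(3):P55, 2013.

\bibitem[FHW80]{FHW80}
S.~Fortune, J.~Hopcroft, and J.~Wyllie.
The directed subgraph homeomorphism problem.
\emph{Theoret. Comput. Sci.}, 10:111--121, 1980.

\bibitem[GKRSY03]{GKRSY03}
V.~Guruswami, S.~Khanna, R.~Rajaraman, B.~Shepherd, and M.~Yannakakis.
Near-optimal hardness results and approximation algorithms for edge-disjoint paths and related problems.
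\emph{J. Comput. System Sci.}, 67:473--496, 2003.

\bibitem[GM15]{GM15}
M.~Grohe and D.~Marx.
Structure theorem and isomorphism test for graphs with excluded topological subgraphs.
\emph{SIAM J. Comput.}, 44:114--159, 2015.

\bibitem[GS62]{GS62}
D.~Gale and L.~S.~Shapley.
College admissions and the stability of marriage.
\emph{Amer. Math. Monthly}, 69:9--15, 1962.

\bibitem[KK15]{KK15}
K.~Kawarabayashi and S.~Kreutzer.
The directed grid theorem.
In \emph{Proceedings of STOC 2015}, pages 655--664, 2015.

\bibitem[Pym69]{Pym69}
J.~S.~Pym.
A proof of the linkage theorem.
\emph{J. Math. Anal. Appl.}, 27:636--638, 1969.

\bibitem[RS03]{RS03}
N.~Robertson and P.~D.~Seymour.
Graph minors. XVI. Excluding a non-planar graph.
\emph{J. Combin. Theory Ser. B}, 89:43--76, 2003.

\bibitem[Wol15]{Wol15}
P.~Wollan.
The structure of graphs not admitting a fixed immersion.
\emph{J. Combin. Theory Ser. B}, 110:47--66, 2015.

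\end{thebibliography}

\end{document}
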